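\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\su}{su}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Fn}{Fn}

\begin{document}

\title{A dividing line for the existence of indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan and Shelah found a dependent theory in which indiscernible subsequences cannot be extracted without Erd\H{o}s cardinals. We identify the combinatorial reason for such failures, in arbitrary first order theories and for infinite tuples. To a theory we attach a rank, which counts how many iterations of the stepping-up construction it can encode. Rank $0$ is stability. If a countable theory $T$ has infinite rank, then for all regular $\delta$, $\kappa\to(\delta)_{T,\omega}$ iff $\kappa\to(\delta)^{<\omega}_2$. Conversely, relative to measurable cardinals, there is a model of ZFC with no inaccessible cardinal in which every theory of finite rank $k$ satisfies $\beth_{k+4}(\mu)\to(\mu^+)_{T,\mu}$ for all $\mu\ge|T|$. The cardinal $\beth_k(\mu)$ is never enough.
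\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem and compactness produce indiscernible sequences in every theory. It is harder to find one inside a sequence given in advance, and whether this can be done depends on the theory. The following notation is due to Grossberg and Shelah \cite[p.~208]{Shd}.

\begin{defn}
Let $T$ be a complete theory with monster model $\C$. The relation $\kappa\to(\delta)_{T,\gamma}$ holds if every sequence of length $\kappa$ of $\gamma$-tuples from $\C$ has an indiscernible subsequence of order type $\delta$.
\end{defn}

Its set theoretic counterpart is $\kappa\to(\delta)^{<\omega}_2$: for every $c:[\kappa]^{<\omega}\to2$ there is $H\subseteq\kappa$ of order type $\delta$ such that $c$ is constant on each $[H]^n$. The least such $\kappa$, if there is one, is the Erd\H{o}s cardinal $\kappa(\delta)$.

\begin{fact}[{\cite[Proposition 7.15]{Kan}, \cite[Proposition 5.1]{KS}}]\label{fac:erdos}
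Let $\delta$ be a limit ordinal such that $\kappa(\delta)$ exists. Then $\kappa(\delta)$ is inaccessible, and $\kappa(\delta)\to(\delta)_{T,\omega}$ whenever $|T|<\kappa(\delta)$.
\end{fact}

For some theories much smaller cardinals suffice.

\begin{fact}\label{fac:known}
Let $\mu\ge|T|$ and $n<\omega$.
\begin{enumerate}
\item \cite{Shc} If $T$ is stable and $\mu^{|T|}=\mu$, then $\mu^+\to(\mu^+)_{T,n}$.
\item \cite{Sh863} If $T$ is strongly dependent, then $\beth_{|T|^+}(\mu)\to(\mu^+)_{T,n}$.
\item \cite{Wat} If $T$ has bounded $k$-splitting in the sense of Hanson \cite{Han}, then $\beth_k(\mu)^+\to(\mu^+)_{T,\mu}$.
\end{enumerate}
\end{fact}

It was conjectured in \cite[p.~209]{Shd} that for dependent $T$ and any $\mu$, some $\lambda$ satisfies $\lambda\to(\mu)_{T,1}$. Kaplan and Shelah refuted this, first below the least inaccessible cardinal \cite{KSex} and then in an optimal form.

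\begin{thm}[\cite{KS}]\label{thm:KS}
There is a countable dependent theory $T$ such that for all infinite cardinals $\kappa$ and $\delta$, $\kappa\to(\delta)_{T,1}$ iff $\kappa\to(\delta)_2^{<\omega}$.
\end{thm}

They also showed that strongly dependent theories can fail in the same way for $\omega$-tuples \cite[\S6]{KS}. So neither dependence nor strong dependence separates the theories that have indiscernible subsequences from those that do not. This leaves the problem of classifying theories by the existence of indiscernibles, which appears in \cite[\S2]{Sh702}. What property of $T$ causes the failure? Can it cause a failure that stops short of the Erd\H{o}s cardinals?

We address these questions for infinite tuples. The stepping-up construction of Erd\H{o}s, Hajnal and Rado \cite{EHR} turns a coloring of a set $L$ into a coloring of $2^L$, by looking at first differences. In Definition \ref{def:SU} we introduce the \emph{stepping-up rank} $\su(T)\in\omega\cup\{\infty\}$, the number of iterations of this construction that formulas of $T$ can encode. Like stability and dependence, it is defined by finite configurations, and so it is absolute. We have $\su(T)=0$ iff $T$ is stable.

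\begin{mainthm}\label{A}
Let $T$ be a complete theory.
\begin{enumerate}
\item If $\su(T)\ge k$, then $\beth_k(\mu)\not\to(\mu^+)_{T,\omega}$ for every infinite $\mu$.
\item If $\su(T)=\infty$ and $\delta$ is a regular cardinal, then $\kappa\to(\delta)_{T,\omega}$ implies $\kappa\to(\delta)^{<\omega}_2$. For countable $T$ the two relations are equivalent.
\end{enumerate}
\end{mainthm}

This is a theorem of ZFC. The converse is a consistency result, and a single model works for all theories and all cardinals.

\begin{mainthm}\label{B}
If ZFC is consistent with a proper class of measurable cardinals, then it is consistent with the following. There is no inaccessible cardinal, and for every complete theory $T$ with $\su(T)=k<\infty$ and every $\mu\ge|T|$,
\[\beth_{k+4}(\mu)\to(\mu^+)_{T,\mu}.\]
\end{mainthm}

In that model the classification is complete. Either a tower of exponentials of fixed height suffices, and $\su(T)$ gives the height up to an additive constant, or no cardinal suffices.

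\begin{cor}\label{cor:gap}
In the model of Main Theorem \ref{B}, the following are equivalent for every complete $T$.
\begin{enumerate}
\item $\su(T)<\infty$.
\item There is $k<\omega$ such that $\beth_k(\mu)\to(\mu^+)_{T,\mu}$ for all $\mu\ge|T|$.
\item For every $\mu$ there is $\lambda$ with $\lambda\to(\mu)_{T,\omega}$.
\item There is $\lambda$ with $\lambda\to(\omega)_{T,\omega}$.
\end{enumerate}
\end{cor}

It also follows that infinite rank is the only obstruction that survives forcing.

\begin{cor}\label{cor:forcing}
Assume that there are infinitely many measurable cardinals. For a countable complete theory $T$ the following are equivalent.
\begin{enumerate}
\item $\su(T)=\infty$.
\item In every set forcing extension, $\beth_\omega\not\to(\omega)_{T,\omega}$.
\item In every set forcing extension, for all $\kappa$ and all regular $\delta$, $\kappa\to(\delta)_{T,\omega}$ iff $\kappa\to(\delta)_2^{<\omega}$.
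\end{enumerate}
\end{cor}

We do not know whether the partition relation in Main Theorem \ref{B} is provable in ZFC. The use of infinite tuples is essential for the gap, see Section \ref{sec:finite}.

\subsection{The idea of the proof}

A comb in $2^L$ is a sequence whose terms leave a common branch one after another. It has a derivative, the sequence of levels at which they leave. If $L$ is itself placed inside some $2^{L'}$, we may be able to differentiate again. A theory has infinite rank if, after any number of derivatives, a formula can tell on which side the first term leaves the branch.

For Main Theorem \ref{A}, we arrange that in an indiscernible sequence the first term always behaves like the later ones. We follow the strategy of \cite[\S4]{KS}: differentiate until a certain ordinal stops decreasing, and then read off a homogeneous set. Our coding is different, and needs no induction on $\kappa$.

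For Main Theorem \ref{B} we reverse the process. After adding many Cohen subsets of $\chi^+$, every family of colorings of a former measurable cardinal contains the stepping-up of a family of colorings of $\chi$, whose homogeneous sets lift. So a long sequence with no indiscernible subsequence can be stepped down many times, and this exhibits the configurations that define the rank. Cohen forcing over a large cardinal, with a system of supports as in Lemma \ref{lem:supports}, was used for partition relations by Shelah \cite[\S4]{Sh288}. The idea of stacking such forcings over several measurable cardinals is mentioned, for two cardinal problems, in \cite[\S0]{Sh1176}.

\subsection{Description of the paper}

Section \ref{sec:prelim} introduces combs and towers. Section \ref{sec:rank} defines the rank and proves Main Theorem \ref{A}(1). Section \ref{sec:infinite} treats infinite rank. Section \ref{sec:down} contains the forcing argument, and Section \ref{sec:recover} extracts the required configurations from it. Main Theorem \ref{B} and the corollaries are proved in Section \ref{sec:main}. Section \ref{sec:finite} discusses finite tuples.

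\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

Regular cardinals are infinite, $\omega$ included, and $|T|\ge\aleph_0$. Finite subsets of a linear order are identified with increasing tuples, and $X+Y$ is the ordered sum. A \emph{coloring} of a linear order $A$ is a function $R:[A]^n\to2$, for some $n<\omega$. A set is \emph{homogeneous} for a family of colorings if each of them is constant on it. We write $\Fn(\Omega,\chi)$ for the forcing whose conditions are the partial functions from $\Omega$ to $2$ of size \emph{at most} $\chi$. It is closed under unions of chains of length at most $\chi$, and its antichains have size at most $2^\chi$.

\subsection*{Combs and towers}

Let $L$ be well ordered and $2\le M<\omega$. Except in one proof, $M=2$. For distinct $z,z'\in M^L$, let $\Delta(z,z')$ be the first place where they differ.

\begin{defn}
A nonempty sequence $\bar z$ of distinct members of $M^L$, finite or of limit length, is a \emph{comb} if there are $\ell_0<\ell_1<\cdots$, one for each term other than a last one, such that $\Delta(z_i,z_j)=\ell_i$ for all $i<j$. These are the \emph{levels} of the comb.

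All terms after $z_i$ have the same digit at $\ell_i$. The $i$-th \emph{sign} is $1$ if that digit is greater than $z_i(\ell_i)$, and $0$ otherwise. The comb is \emph{uniform} if all its signs are equal, and \emph{right} if they are all $1$. A comb of length $\omega$ is \emph{broken} if its signs are $s,t,t,\ldots$ with $s\ne t$.
\end{defn}

A subsequence of limit length of a comb is a comb, and its levels and signs are the corresponding subsequences.

A \emph{coding} of a linear order $X$ is a map $e:X\to2^L$, not necessarily injective. If $\bar x$ is increasing and $e\bar x$ is a comb, then $\partial\bar x$ denotes its sequence of levels. Complementing $e$ preserves combs and levels, and reverses signs.

To \emph{prefix $m$ teeth} to $e$ is to add levels $b_0<\cdots<b_{m-1}$ below $L$ and points $y_0<\cdots<y_{m-1}$ below $X$. The old points get the digit $1$ at all new levels, and $y_i$ gets the digit $1$ exactly at $b_0,\ldots,b_{i-1}$. If $\bar x$ is coded by a comb, then so is $\bar y\bar x$. Its levels are $\bar b$ followed by $\partial\bar x$, and its first $m$ signs are $1$.

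\begin{defn}
A \emph{tower} of height $k\ge1$ consists of well ordered sets $L_0,\ldots,L_k$ and codings $e_j:L_j\to2^{L_{j+1}}$ for $j<k$. Let $\bar x$ be an increasing sequence in $L_0$ with more than $k$ terms, such that $e_j\partial^j\bar x$ is a right comb for each $j<k-1$. We call $\bar x$
\begin{itemize}
\item \emph{straight} if $e_{k-1}\partial^{k-1}\bar x$ is a right comb as well, and
\item \emph{bent} if $e_{k-1}\partial^{k-1}\bar x$ is a comb whose first sign is $0$ and whose other signs are $1$.
\end{itemize}
\end{defn}

The order of $L_j$ need not be related to the lexicographic order of its codes.

\begin{lem}\label{lem:comb}
Let $\delta$ be regular, and let $\langle z_i\mid i<\delta\rangle$ be distinct members of $2^L$. If no subsequence is a broken comb, then some subsequence of length $\delta$ is a uniform comb.
\end{lem}

\begin{proof}
For $J\subseteq\delta$ of size $\delta$, consider the first level at which the $z_i$, $i\in J$, do not all agree. The digit there divides $J$ into nonempty sets $J^0$ and $J^1$. Call $J$ \emph{balanced} if both have size $\delta$.

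Suppose that every set of size $\delta$ has a balanced subset. Then every such set indexes a right comb of length $\omega$: pass to a balanced $J$, take an index in $J^0$, and continue in the part of $J^1$ above it. Now take a balanced $J$, an index in $J^1$, and after it a right comb in $J^0$. This is a broken comb.

So some $J$ of size $\delta$ has no balanced subset. Define decreasing sets $J_\xi$, for $\xi<\delta$, with $J_0=J$ and $|J\setminus J_\xi|<\delta$. Choose $i_\xi$ in the small side of $J_\xi$, and let $J_{\xi+1}$ be the part of the large side above $i_\xi$. At limits take intersections. The $z_{i_\xi}$ form a comb, and $\delta$ many of its signs agree.
\end{proof}

\subsection*{Two Ramsey theorems}

The first is the Ramsey property of finite convexly ordered ultrametric spaces, applied once for each isomorphism type of $n$-tuple.

\begin{fact}[\cite{NVT}]\label{fac:ultra}
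For every finite linear order $L$ and every $n$ there is $M<\omega$ with the following property. For every $f:(M^L)^n\to2$ there is an injection $h:2^L\to M^L$, preserving $\Delta$ and the lexicographic order, such that $f(hz_0,\ldots,hz_{n-1})$ depends only on the values $\Delta(z_i,z_j)$ and on the lexicographic order relations among the $z_i$. In particular, on combs it depends only on the levels and signs.
\end{fact}

We order $2^{<N}$ by length, and then lexicographically. A \emph{chain} is a sequence $t_0,\ldots,t_{r-1}$ in which each term is a proper initial segment of the next. Its \emph{word} is the $w\in2^{r-1}$ such that $t_{i+1}$ extends $t_i^\frown w_i$. Every such chain lies in a strong subtree of height $r$, in the position given by its word. So Milliken's theorem on strong subtrees gives the following.

\begin{fact}[\cite{Mil}]\label{fac:milliken}
For all $N,r,q<\omega$ there is $N'$ with the following property. Whenever the chains of length $r$ in $2^{<N'}$ are given $q$ colors, there is an increasing map $2^{<N}\to2^{<N'}$ that sends chains to chains with the same word, such that the color of the image of a chain of length $r$ depends only on its word.
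\end{fact}

\section{The stepping-up rank}\label{sec:rank}

\begin{defn}\label{def:SU}
Let $k\ge1$. A theory $T$ has the property $\SU_k$ if there is a formula $\varphi(v_0,\ldots,v_n)$, where $n\ge k$ and the $v_i$ are finite tuples of variables of the same length, such that:
\begin{itemize}
\item[$\star$] For every finite tower of height $k$ there are tuples $\langle a_x\mid x\in L_0\rangle$ in $\C$ such that $\varphi(a_{x_0},\ldots,a_{x_n})$ holds whenever $\bar x$ is straight, and fails whenever $\bar x$ is bent.
\end{itemize}
The \emph{stepping-up rank} $\su(T)$ is the least $k\ge0$ such that $\SU_{k+1}$ fails, and $\infty$ if there is none.
\end{defn}

\begin{rem}\label{rem:SU}
We may allow parameters in $\varphi$, even ones that depend on the tower, since they can be appended to every $a_x$. Condition $\star$ says that certain finite sets of formulas are consistent with $T$, so it is absolute. By compactness it extends to infinite towers. Indeed, a finite subset of $L_0$ generates a finite subtower, by collecting first differences at each stage.
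\end{rem}

Let $\mathcal F$ be a family of towers, all with $L_0=\kappa$. Call $I\subseteq\kappa$ \emph{good} for $\mathcal F$ if the following never happens for a tower in $\mathcal F$, of height $j+1$ say, and an increasing $\omega$-sequence $\bar x$ in $I$: the sequences $e_i\partial^i\bar x$, for $i<j$, are uniform combs, and $e_j\partial^j\bar x$ is a broken comb.

\begin{lem}\label{lem:good}
Suppose that $\mathcal F$ is countable and that its towers have height at most $\su(T)$. Then there is a sequence $\langle a_\alpha\mid\alpha<\kappa\rangle$ of countable tuples such that the index set of any indiscernible subsequence is good for $\mathcal F$. If $\mathcal F$ is finite, the tuples can be taken finite.
\end{lem}

\begin{proof}
Close $\mathcal F$ under complementing codings. For each tower choose tuples as in $\star$, and let $a_\alpha$ be the concatenation of all tuples attached to $\alpha$. If $I$ is not good, then it contains an $\omega$-sequence $\bar x$ that is bent in one of the towers. For the corresponding formula $\varphi(v_0,\ldots,v_n)$, the tuple $(x_0,\ldots,x_n)$ is bent and $(x_1,\ldots,x_{n+1})$ is straight. So $\langle a_\alpha\mid\alpha\in I\rangle$ is not indiscernible.
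\end{proof}

\begin{proof}[Proof of Main Theorem \ref{A}(1)]
We may assume $k\ge1$. Let $L_k=\mu$. For $j<k$ let $L_j=2^{L_{j+1}}$, well ordered in the type of its cardinality, and let $e_j$ be the identity. Identify $L_0$ with $\beth_k(\mu)$, and let $\mathcal F$ consist of the $k$ initial parts of this tower. Suppose that some good set has order type $\mu^+$. Then $k$ applications of Lemma \ref{lem:comb} give an increasing sequence of length $\mu^+$ in $L_k=\mu$, which is absurd. Lemma \ref{lem:good} finishes the proof, and shows that finite tuples suffice.
\end{proof}

\begin{example}
\begin{enumerate}
\item $\su(T)=0$ iff $T$ is stable. A formula with the order property witnesses $\SU_1$ with $n=1$, since it can express the lexicographic order of the codes. Conversely, the preceding proof and Fact \ref{fac:known}(1) show that a stable theory does not have $\SU_1$.

\item The random $(k+1)$-uniform hypergraph has rank $k$. For $j\le k$, the edge relation with $k-j$ parameters can be prescribed freely on $(j+1)$-sets, which gives $\SU_j$. The upper bound follows from Main Theorem \ref{A}(1) and the Erd\H{o}s--Rado theorem. In the same way, Fact \ref{fac:known}(3) shows that bounded $k$-splitting implies $\su(T)\le k$.

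\item The dependent theory of \cite{KSex} has infinite rank. It is the model completion of a theory of infinitely many meet-trees, with arbitrary functions from each tree to its successors. Given a finite tower, let the $j$-th tree consist of the initial segments of members of $2^{L_{j+1}}$. For $j<k-1$, send the nodes with domain $\{\ell'\mid\ell'<\ell\}$ to $e_{j+1}(\ell)$. For $j=k-1$, send the leaves to a chain, in lexicographic order. Meets and these functions compute the first two terms of $e_{k-1}\partial^{k-1}\bar x$ and compare them.
\end{enumerate}
\end{example}

\section{The case of infinite rank}\label{sec:infinite}

By Lemma \ref{lem:good} and Fact \ref{fac:erdos}, Main Theorem \ref{A}(2) reduces to the following statement, which mentions no theory.

\begin{thm}\label{thm:witness}
Let $\delta$ be regular and $c:[\kappa]^{<\omega}\to2$. There is a countable family $\mathcal F$ of towers on $\kappa$ such that if some set of order type $\delta$ is good for $\mathcal F$, then $c$ has a homogeneous set of order type $\delta$.
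\end{thm}

\subsection*{The towers}

Let $C_0$ be a singleton and $C_{j+1}=2\times C_j\times C_j$. Let $N_j$ be the set of all functions $f:[\gamma]^{<\omega}\to C_j$ with $\gamma<\kappa$, and put $\hgt f=\gamma$. Well order $N_j$ so that smaller heights come first. We identify $N_0$ with $\kappa$. Only finitely many members of $N_j$ have height $0$.

For $f\in N_j$ and $\beta<\hgt f$, define $f^\beta\in N_{j+1}$, of height $\beta$, by
\begin{equation}\label{eq:hat}
f^\beta(u)=\bigl(c(u\cup\{\beta\}),\ f(u\cup\{\beta\}),\ f(u)\bigr)\qquad(u\in[\beta]^{<\omega}).
\end{equation}
Thus $f^\beta$ and the restriction of $f$ to subsets of $\beta+1$ determine each other. Let $D(f)=\{f^\beta\mid\beta<\hgt f\}$, and let $e_j(f)\in2^{N_{j+1}}$ be its characteristic function. Write $f\prec f'$ if $D(f)\subsetneq D(f')$. For $f$ of positive height, this means that $f$ is a proper restriction of $f'$. The coding $e_j$ is injective on any set with at most one member of height $0$.

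We need a second coding $e'_j$ of $N_j$. Add to $N_{j+1}$ a new level $f^*$ for each $f\in N_j$, with the same height as $f$. Well order the result by height, keeping the order of $N_{j+1}$ and putting the new levels first within each height. Let $e_j'(f)$ be the characteristic function of $D(f)\cup\{f^*\}$.

Suppose that $\hgt f\le\hgt f'$ and $D(f)\ne D(f')$. There are two cases for the pair $(f,f')$.
\begin{itemize}
\item[(i)] $f\prec f'$. Under $e_j$ the first difference is $(f')^{\hgt f}$ and the sign is $1$. Under $e'_j$ it is the earlier level $f^*$ and the sign is $0$. Both levels have height $\hgt f$.
\item[(ii)] $f$ and $f'$ are incomparable. Both codings give the same first difference and the same sign. That level has height less than $\hgt f$.
\end{itemize}
Let $\mathcal F$ consist, for each $j<\omega$, of the towers with codings $e_0,\ldots,e_{j-1},e_j$ and $e_0,\ldots,e_{j-1},e_j'$.

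\subsection*{Analysis of a good set}

Fix a good $I\subseteq\kappa$ of order type $\delta$. The symbol $\partial$ refers to the codings $e_j$. Call a sequence in $N_j$ \emph{derived} if it equals $\partial^j\bar x$, where $\bar x$ is an increasing $\delta$-sequence in $I$ and $e_i\partial^i\bar x$ is a uniform comb for each $i<j$. A subsequence of length $\delta$ of a derived sequence is derived. Goodness of $I$ gives:
\begin{itemize}
\item[$\boxtimes$] No subsequence of a derived sequence in $N_j$ is sent to a broken comb by $e_j$ or by $e_j'$.
\end{itemize}

Let $h$ be the least height of a term of a derived sequence. \emph{No derived sequence has all its terms of height $h$.} Indeed, we would then have $h>0$, the terms would be pairwise incomparable, and Lemma \ref{lem:comb} and (ii) would give a derived sequence with smaller heights.

Call a derived sequence $\bar z$ \emph{minimal} if $\hgt z_0=h$ and all its other terms have positive height. We get one by deleting finitely many terms from a derived sequence that attains the height $h$.

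\begin{lem}\label{lem:chain}
Every minimal sequence $\bar z$ is increasing with respect to $\prec$.
\end{lem}

\begin{proof}
Write $e,e'$ for the two codings of the set $N_j$ containing $\bar z$. By Lemma \ref{lem:comb}, there is a subsequence $\bar w$ of length $\delta$, omitting $z_0$, such that $e\bar w$ is a uniform comb. Let its levels be $\ell_\xi$. For $\zeta>\xi$ we have $w_\xi\prec w_\zeta$ iff $\hgt\ell_\xi=\hgt w_\xi$. So after thinning, $\bar w$ is either a $\prec$-chain or an antichain. In both cases $e'\bar w$ is a uniform comb. Its sign differs from that of $e\bar w$ exactly when $\bar w$ is a chain.

\emph{Case 1: $\bar w$ is an antichain.} Suppose that $\Delta(ez_0,ew_\xi)<\ell_\xi$ for some $\xi$. Then both codings send $z_0,w_\xi,w_{\xi+1},\ldots$ to a comb. By $\boxtimes$ both combs are uniform, so their first signs agree. Hence the pair $(z_0,w_\xi)$ is in case (ii). The levels of the first comb then form a derived sequence whose first term has height less than $h$, a contradiction.

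So for every $\xi$, $ez_0$ agrees with $ew_\xi$ below $\ell_\xi$. The set $D(w_\xi)$ has a member of each height less than $\hgt\ell_\xi$, and therefore so does $D(z_0)$. Thus $\hgt\ell_\xi\le h$. Now $\partial\bar w$ is a derived sequence all of whose terms have height $h$, again a contradiction.

\emph{Case 2: $\bar w$ is a chain.} The heights of the $w_\xi$ strictly increase, and $\bar w$ is cofinal in $\bar z$. Let $z$ be a term of $\bar z$, and take any $\xi$ with $\hgt z<\hgt w_\xi$. In each coding, $z$ first differs from $w_\xi$ at a height of at most $\hgt z$, while $w_\xi$ first differs from its successors at height $\hgt w_\xi$. So both codings send $z,w_\xi,w_{\xi+1},\ldots$ to a comb. By $\boxtimes$ both are uniform, so their first signs differ. Hence $z\prec w_\xi$. Any two terms of $\bar z$ therefore lie below a common $w_\xi$, and are comparable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:witness}]
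Let $\bar z$ be minimal and $\gamma_i=\hgt z_i$. By Lemma \ref{lem:chain}, the $\gamma_i$ strictly increase and $\bar z$ is coded by a right comb. The $i$-th term of $\partial\bar z$ is $(z_{i'})^{\gamma_i}$, for any $i'>i$. So $\partial\bar z$ is derived and has the same heights as $\bar z$, and hence is minimal. By induction, all the sequences $\partial^m\bar z=\langle z_{m,i}\mid i<\delta\rangle$ exist and are $\prec$-chains with heights $\gamma_i$.

For $l<j$ define $\pi_l:C_j\to2$ by $\pi_0(a,b,b')=a$ and $\pi_{l+1}(a,b,b')=\pi_l(b)$. We claim that for $l<m$, $i_0<\cdots<i_l<\delta$ and finite $u\subseteq\gamma_{i_0}$,
\[\pi_l\bigl(z_{m,i_0}(u)\bigr)=c\bigl(u\cup\{\gamma_{i_0},\ldots,\gamma_{i_l}\}\bigr).\]
For $l=0$ this is \eqref{eq:hat}. For $l>0$, by \eqref{eq:hat} the left side equals $\pi_{l-1}\bigl(z_{m-1,i_1}(u\cup\{\gamma_{i_0}\})\bigr)$, and we apply induction.

Take $u=\emptyset$. The terms $z_{m,i}$ with $i>0$ are restrictions of one another, so $z_{m,i}(\emptyset)$ does not depend on such $i$. Hence $\{\gamma_i\mid0<i<\delta\}$ is homogeneous for $c$.
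\end{proof}

\section{Stepping down}\label{sec:down}

\begin{defn}
A coloring $R:[A]^{n+1}\to2$ \emph{steps up} a coloring $S:[B]^n\to2$ if the following holds. For every finite $L\subseteq B$, every finite linear order $X$ and every coding $e:X\to2^L$, there is an increasing $g:X\to A$ such that $R(g\bar x)=S(\partial\bar x)$ whenever $\bar x\in[X]^{n+1}$ and $e\bar x$ is a right comb.
\end{defn}

\begin{rem}\label{rem:front}
Suppose in addition that $\bar b\in[B]^m$ lies below $L$. By prefixing $m$ teeth at the levels $\bar b$, we get $\bar a\in[A]^m$ and an increasing $g:X\to A$, with values above $\bar a$, such that $R(\bar a,g\bar x)=S(\bar b,\partial\bar x)$ for all $\bar x$ of length $n+1-m$ coded by right combs.
\end{rem}

\begin{defn}
Let $\chi<\eta$ be infinite cardinals. We say that $\eta$ \emph{steps down} to $\chi$ if for every family of at most $\chi$ colorings of $\eta$, of positive arities, we can assign to each member $R$ a coloring $S_R$ of $\chi$ so that:
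\begin{enumerate}
\item $R$ steps up $S_R$;
\item there is an increasing $g:\chi\to\eta$ such that $R(g\alpha_0,\ldots,g\alpha_n)=S_R(\alpha_0,\ldots,\alpha_{n-1})$ for all $R$ and all $\alpha_0<\cdots<\alpha_n<\chi$, where $n+1$ is the arity of $R$.
\end{enumerate}
\end{defn}

By (2), $g$ sends homogeneous sets for the new family to homogeneous sets for the old one. Colorings of arity $0$ are irrelevant to homogeneity, and we discard them when we repeat the process.

\begin{thm}\label{thm:down}
Let $\chi$ be infinite, $\eta>\chi$ measurable and $\lambda\ge\eta$. After forcing with $\Fn(\lambda,\chi)$, $\eta$ steps down to $\chi$.
\end{thm}

\subsection*{Making the names uniform}

The next lemma is a standard consequence of Rowbottom's theorem, which says that a function on $[\eta]^{<\omega}$ with fewer than $\eta$ values has a homogeneous set of size $\eta$. For $u\in[\eta]^n$ and $a\subseteq n$, let $u[a]$ be the subtuple of $u$ at the places in $a$.

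\begin{lem}\label{lem:supports}
Let $\eta$ be measurable and $\rho<\eta$. Let $w_i:[\eta]^{<\omega}\to\lambda$ for $i<\rho$, and let $t$ be a function on $[\eta]^{<\omega}$ with fewer than $\eta$ values. Then there are $H\subseteq\eta$ of size $\eta$, and sets $\Phi_m$ of functions $[H]^m\to\lambda$ for $m<\omega$, such that:
\begin{enumerate}
\item $t$ is constant on each $[H]^n$;
\item for all $i,n$ there are $a\subseteq n$ and $f\in\Phi_{|a|}$ with $w_i(u)=f(u[a])$ for all $u\in[H]^n$;
\item for $f,f'\in\bigcup_m\Phi_m$, if $f(s)=f'(s')$ then $s=s'$ and $f=f'$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $H_0$ of size $\eta$, homogeneous for $t$, on which the truth of each equation $w_i(u)=w_{i'}(u')$ depends only on the relative position of $u$ and $u'$. Given $i$ and $n$, let $a$ be the set of places at which changing one entry of $u\in[H_0]^n$ changes $w_i(u)$. Two tuples that agree on $a$ can be moved to their pointwise minimum, by lowering entries outside $a$ one at a time from left to right. So $w_i(u)=f(u[a])$ for some function $f$.

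Choose $H\subseteq H_0$ of size $\eta$, with infinitely many points of $H_0$ below its minimum and between any two of its points. Every $s\in[H]^{|a|}$ has the form $u[a]$ with $u\subseteq H_0$. Let the $\Phi_m$ consist of the restrictions to $H$ of the functions $f$ just found.

Suppose $f(s)=f'(s')$, and write this as $w_i(u)=w_{i'}(u')$. If there is $\alpha\in s\setminus s'$, choose $u,u'$ to avoid the successor $\alpha'$ of $\alpha$ in $H_0$, and replace $\alpha$ by $\alpha'$ wherever it occurs in them. The relative position is unchanged, so the equation persists. But its left side changes and its right side does not, a contradiction. By symmetry $s=s'$. Any other tuple from $H$ of the same length can be completed to two tuples in the same relative position as $u,u'$. Hence $f=f'$.
\end{proof}

We begin the proof of Theorem \ref{thm:down}. Let $G$ be generic, and take names for the given colorings. The sequence of their arities is in the ground model $V$. Put $\rho=2^\chi$. For each finite $u\subseteq\eta$, choose distinct coordinates $w_i(u)<\lambda$, for $i<\rho$, which support maximal antichains deciding all the values $R(u)$. Let $t(u)$ record, in terms of the indices $i$, which conditions on these coordinates force which values. There are at most $2^\rho<\eta$ possibilities for $t(u)$. Apply Lemma \ref{lem:supports}.

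The constants in $\Phi_0$ form a set of coordinates. Add the restriction of $G$ to this set to the ground model, and work over the resulting model. It has no new $\chi$-sequences of ordinals, so the rest of the forcing is unchanged. For $X\subseteq H$ put
\[\Omega_X=\{f(s)\mid m\ge1,\ f\in\Phi_m,\ s\in[X]^m\},\qquad\PP_X=\Fn(\Omega_X,\chi).\]
By Lemma \ref{lem:supports}(3), a coordinate $f(s)$ has a well defined \emph{support} $s$, and an order isomorphism $X\to Y$ induces an isomorphism $\PP_X\to\PP_Y$. We write $p\rest X$ for $p\rest\Omega_X$. By (1) and (2) of the lemma:
\begin{itemize}
\item[(P1)] A condition $p$ forces $R(u)=\epsilon$ iff $p\rest u$ does, and this relation is preserved by the induced isomorphisms.
\end{itemize}
So we can speak of $\PP_X$, and of forcing values of $R$ on tuples from $X$, for any well ordered $X$ of size at most $\chi$. For such $X$ we have:
\begin{itemize}
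\item[(P2)] If $p\in\PP_X$, then in $V[G]$ there is an increasing $g:X\to H$ such that $R(gu)=\epsilon$ whenever $p$ forces $R(u)=\epsilon$.
\end{itemize}
Indeed, the supports of the coordinates of any one condition cover at most $\chi$ points of $H$. A copy of $X$ that avoids those points carries a copy of $p$ compatible with that condition. By density, some copy of $p$ lies in $G$.

\subsection*{Constructing the colorings $S_R$}

Let $\alpha\le\chi$, and let $\infty$ be a new point above $\chi$. For $p\in\PP_{\alpha+\{\infty\}}$ and a point $y$ placed above all members of $\alpha$, let $p^y\in\PP_{\alpha+\{y\}}$ be the copy of $p$ with $y$ in place of $\infty$. The point $y$ may be the ordinal $\alpha$ itself.

A \emph{request} over $\alpha$ consists of a finite linear order $Y$ and finitely many statements $R(u)=\epsilon$ with $u\subseteq\alpha+Y$. We say that $p$ \emph{grants} it if some $q\in\PP_{\alpha+Y}$ forces these statements and contains $p^y$ for every $y\in Y$. If $p$ does not grant a request, then neither does any extension of $p$. Up to isomorphism there are at most $\chi$ requests.

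We choose $p_\alpha\in\PP_{\alpha+\{\infty\}}$, for $\alpha\le\chi$, so that:
\begin{itemize}
\item[(a)] $p_\alpha\supseteq p_\beta\cup p_\beta^\beta$ for all $\beta<\alpha$;
\item[(b)] $p_\alpha$ decides every value $R(u,\infty)$ with $u\subseteq\alpha$;
\item[(c)] every request over $\alpha$ that $p_\alpha$ grants is granted by all extensions of $p_\alpha$ in $\PP_{\alpha+\{\infty\}}$.
\end{itemize}
The conditions $p_\beta$ and $p_\beta^\beta$ share only coordinates in $\Omega_\beta$, and agree there. So the union required by (a) is a condition. Extend it to meet (b). Then go through the requests, and whenever some extension fails to grant the current one, pass to such an extension. This takes at most $\chi$ steps and gives (c).

Let $S_R(u)$ be the value that $p_\chi$ forces for $R(u,\infty)$. If $u\subseteq\beta<\chi$, then $p_\beta$ already forces this value. So $p_\beta^\beta$, and hence $p_\chi\rest\chi$, forces $R(u,\beta)=S_R(u)$. By (P2), clause (2) in the definition of stepping down holds. So far this is the usual construction of an end-homogeneous sequence. Clause (c) is what allows us to replace each term of that sequence by a whole tree.

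\begin{lem}\label{lem:fat}
Fix $R$ and $\ell_0<\cdots<\ell_{N-1}<\ell_N=\chi$. Let $m\le N$, let $Y$ be a finite linear order, and let $e:Y\to2^{\{\ell_m,\ldots,\ell_{N-1}\}}$. Then $p_{\ell_m}$ grants the request consisting of the statements
\[R(u,\bar y)=S_R(u,\partial\bar y),\]
where $u\subseteq\{\ell_0,\ldots,\ell_{m-1}\}$, $e\bar y$ is a right comb, and the total length is the arity of $R$.
\end{lem}

\begin{proof}
We use downward induction on $m$. If $m=N$, combs have a single term, and $\bigcup_{y\in Y}p_\chi^y$ works.

Let $m<N$ and $\alpha=\ell_m$. Divide $Y$ into $Y_0$ and $Y_1$ according to the digit at $\alpha$. By enlarging $Y$, assume that both are nonempty. Apply the induction hypothesis to $Y_1$, and restrict the resulting condition. This gives $q_1\in\PP_{(\alpha+1)+Y_1}$ which forces the statements for $\bar y\subseteq Y_1$ and $u\subseteq\{\ell_0,\ldots,\ell_m\}$. By (a), $q_1$ contains $p_\alpha^\alpha$ and each $p_\alpha^y$ with $y\in Y_1$.

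Let $r\in\PP_{\alpha+\{\infty\}}$ be such that $r^\alpha=q_1\rest(\alpha+1)$. Then $r\supseteq p_\alpha$. Applying the induction hypothesis to $Y_0$ and restricting, we see that $p_\alpha$ grants the part of our request with $\bar y\subseteq Y_0$. By (c), so does $r$. Let $q_0\in\PP_{\alpha+Y_0}$ witness this, so that $q_0\supseteq r^y$ for all $y\in Y_0$.

For $y\in Y_0$ let $Z_y=\{z\in Y_1\mid z>y\}$. Let $q_y$ be the copy of $q_1\rest((\alpha+1)+Z_y)$ with $y$ in place of the point $\alpha$. Put
\[q=q_0\ \cup\ q_1\rest(\alpha+Y_1)\ \cup\bigcup_{y\in Y_0}q_y.\]
We check that this is a condition. Consider a coordinate with support $s$.
\begin{itemize}
\item If $s$ misses $Y_1$, any value that it receives comes from $q_0$ or from some $r^y\subseteq q_0$.
\item If $s$ meets $Y_1$ but not $Y_0$, any value that it receives is the one given by $q_1$.
\item If $s$ meets both, it occurs in at most one of the pieces.
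\end{itemize}
So $q\in\PP_{\alpha+Y}$, and $q\supseteq p_\alpha^y$ for all $y\in Y$.

The statements with $\bar y$ inside $Y_0$ or inside $Y_1$ are forced by the first two pieces. Any other right comb has first level $\alpha$, so it has the form $y\bar z$ with $y\in Y_0$ and $\bar z\subseteq Z_y$. The condition $q_1$ forces $R(u,\alpha,\bar z)=S_R(u,\alpha,\partial\bar z)$. By (P1), $q_y$ forces the same value for $R(u,y,\bar z)$, as required.
\end{proof}

Take $m=0$ in Lemma \ref{lem:fat}, restrict the witnessing condition to $Y$, and apply (P2). This shows that $R$ steps up $S_R$ in $V[G]$, and completes the proof of Theorem \ref{thm:down}.

\section{Recovering the towers}\label{sec:recover}

Stepping down controls only right combs, whereas $\SU_k$ also involves bent ones. In this section, which uses no forcing, we close that gap at the cost of one additional step.

Suppose that we have a class of finite linear orders $X$, possibly with extra structure, and two kinds of increasing tuples in them. A coloring $R:[A]^n\to2$ \emph{separates} the two kinds \emph{in length $r\le n$} if there is $\epsilon<2$ with the following property. For every $X$ in the class, there are $\bar a\in[A]^{n-r}$ and an increasing $g:X\to A$, with values above $\bar a$, such that $R(\bar a,g\bar x)$ is $\epsilon$ on all $r$-tuples of the first kind, and $1-\epsilon$ on all $r$-tuples of the second.

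\begin{prop}\label{prop:recover}
Let $\theta$ be regular. Suppose that a family of fewer than $\theta$ colorings of $\theta$ has no homogeneous set of size $\theta$. Then it has a member $R_0$ with the following property. If $k\ge1$ and $R_{j+1}$ steps up $R_j$ for each $j\le k$, then $R_{k+1}$ separates straight from bent tuples in finite towers of height $k$, in some length greater than $k$.
\end{prop}

The proof takes three lemmas, in which we keep this notation.

\begin{lem}\label{lem:zero}
Consider finite linear orders with points marked red or blue. Some member $R_0$ of the family separates, in some length $r\ge1$, the tuples that are entirely blue from those in which only the first point is red.
\end{lem}

\begin{proof}
Fix a uniform ultrafilter $U$ on $\theta$. Extend each coloring $R$ to shorter tuples, by downward induction on their length: $R(\bar b)$ is the value of $R(\bar b,\alpha)$ for $U$-most $\alpha$. Call $\alpha>\bar b$ \emph{exceptional} for $(R,\bar b)$ if $R(\bar b,\alpha)\ne R(\bar b)$.

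Suppose that each set of exceptional points is bounded. Then we can choose an increasing $\theta$-sequence in which no term is exceptional for any coloring and any tuple of earlier terms. Every $R$ has the constant value $R(\emptyset)$ on this sequence, contrary to assumption.

So some pair $(R_0,\bar b)$ has unboundedly many exceptional points. Given a marked order, choose the images of its points in increasing order above $\bar b$. Send a red point to a point that is exceptional for $(R_0,\bar b)$. Send a blue point to one that is not exceptional for any $(R_0,\bar b\bar u)$, with $\bar u$ among the earlier images. Appending a blue point never changes the value of $R_0$. So the lemma holds with $\epsilon=R_0(\bar b)$.
\end{proof}

\begin{lem}\label{lem:one}
Consider finite linear orders whose points carry labels in $2^{<\omega}$, not necessarily distinct. In some length $r\ge2$, $R_1$ separates the tuples whose labels form a chain with word $0^{r-1}$ from those whose labels form a chain with word $10^{r-2}$.
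\end{lem}

\begin{proof}
Let $K$ be the set of nonempty initial segments of the labels, ordered by length and then lexicographically. Mark a member of $K$ red if it ends in $1$, and blue otherwise. Code each point by the set of nonempty initial segments of its label. A tuple whose labels form a chain $\bar t$ with word $w$ is coded by a right comb with levels $t_i^\frown w_i$. Embed $K$ using Lemma \ref{lem:zero}, and apply Remark \ref{rem:front}.
\end{proof}

\begin{lem}\label{lem:two}
In some length at least $2$, $R_2$ separates straight from bent tuples in finite towers of height $1$.
\end{lem}

\begin{proof}
Let $r$ and $\epsilon$ be given by Lemma \ref{lem:one}. Call $f:Z^{r+1}\to2$ \emph{realizable} if for every finite sequence $z_0,\ldots,z_p$ in $Z$ there are $\bar a<a_0<\cdots<a_p$ such that
\[R_2(\bar a,a_{i_0},\ldots,a_{i_r})=f(z_{i_0},\ldots,z_{i_r})\qquad\text{for all }i_0<\cdots<i_r\le p.\]
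Realizability is preserved by pulling back along any map $Z'\to Z$. If the levels of a comb form a chain in $2^{<N}$, we call the word of that chain the word of the comb.

\smallskip
\emph{Step 1. Let $L=2^{<N}$ and $2\le M<\omega$. There is a realizable $f$ on $M^L$ with value $\epsilon$ on right combs with word $0^{r-1}$, and value $1-\epsilon$ on right combs with word $10^{r-2}$.}

Order $L\times M$ lexicographically, and label $(\ell,i)$ by $\ell$. Code $z\in M^L$ by the set $\{(\ell,i)\mid i<z(\ell)\}$. A right comb $\bar z$ with levels $\ell_j$ becomes a right comb with levels $(\ell_j,z_j(\ell_j))$, whose labels are the $\ell_j$. For $p<\omega$ let $X=p\times M^L$, ordered lexicographically and coded through the second coordinate. By Lemma \ref{lem:one} and Remark \ref{rem:front}, there are $\bar a$ and $g$ such that for all $i_0<\cdots<i_r<p$, the function
\[\bar z\mapsto R_2\bigl(\bar a,g(i_0,z_0),\ldots,g(i_r,z_r)\bigr)\]
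has the stated values. There are only finitely many possible functions. By Ramsey's theorem, as $p$ grows, one of them occurs for all increasing tuples from arbitrarily large sets of indices. That function is realizable.

\smallskip
\emph{Step 2. There is $F:2^r\times2^{r-1}\to2$, with $F(1^r,0^{r-1})\ne F(1^r,10^{r-2})$, such that for every $N$ some realizable function on $2^L$, where $L=2^{<N}$, has value $F(\sigma,w)$ on each comb with signs $\sigma$ and word $w$.}

Fix $N\ge r$. Take $N'$ from Fact \ref{fac:milliken}, for $2^{2^r}$ colors, and let $L'=2^{<N'}$. Take $M$ from Fact \ref{fac:ultra} for $L'$, and apply that fact to the function of Step 1. We get a realizable function on $2^{L'}$ whose value on a comb depends only on its levels and signs. Color each chain of length $r$ in $L'$ by the resulting map from signs to values. Fact \ref{fac:milliken} gives a copy of $L$ on which this color depends only on the word. Restrict to the members of $2^{L'}$ that vanish outside this copy. The prescribed values on right combs survive these operations. So we have a suitable $F$ for this $N$. One $F$ works for infinitely many $N$, and hence for all.

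\smallskip
\emph{Step 3.} Put $F_0(\sigma)=F(\sigma,0^{r-1})$ and $F_1(\sigma)=F(\sigma,10^{r-2})$. The two ends of the list
\[F_1(1^r),\ F_1(1^{r-1}0),\ \ldots,\ F_1(10^{r-1}),\ F_0(0^r),\ F_0(10^{r-1}),\ \ldots,\ F_0(1^r)\]
are different. Fix two neighbors in it that differ. Now let $e:X\to2^K$ be any finite tower of height $1$, where $K$ is a natural number. Complement $e$, so that straight tuples have signs $00\ldots0$ and bent tuples have signs $10\ldots0$.

\emph{Case 1: the neighbors are $F_1(10^{r-1})$ and $F_0(0^r)$.} Let $L=2^{<K}$. Define $e^*:X\to2^L$ by putting $e^*(x)(t)=1$ iff $e(x)$ extends $t^\frown1$. If $e(x)\ne e(y)$ have longest common initial segment $t$, then $\Delta(e^*x,e^*y)=t$, and the sign is unchanged. So a comb with signs $\sigma\in2^r$ keeps its signs, and its word is $\sigma\rest(r-1)$. Apply Step 2 to the sequence $\langle e^*(x)\mid x\in X\rangle$. The straight $(r+1)$-tuples get the value $F_0(0^r)$, and the bent ones get $F_1(10^{r-1})$.

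\emph{Case 2: the neighbors are $F_i(1^m10^l)$ and $F_i(1^m00^l)$, where $m+l+1=r$, and $m\ge1$ if $i=1$.} Prefix $m$ teeth to $e$. Place the $m+K$ levels along one chain in some $2^{<N}$, with word $00\ldots0$ if $i=0$ and $10\ldots0$ if $i=1$. Put the digit $0$ at all other levels. Apply Step 2, and append the images of the teeth to $\bar a$. The straight $(l+2)$-tuples get the value $F_i(1^m00^l)$, and the bent ones get $F_i(1^m10^l)$.

The case, the length and the two values do not depend on the tower.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:recover}]
Lemma \ref{lem:two} is the case $k=1$. In a tower of height $k+1$, a tuple $\bar x$ is straight (bent) iff $e_0\bar x$ is a right comb and $\partial\bar x$ is straight (bent) in the tower $L_1,\ldots,L_{k+1}$. Embed $L_1$ using the induction hypothesis, and apply Remark \ref{rem:front}. The length increases by one.
\end{proof}

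\section{Proof of Main Theorem \ref{B}}\label{sec:main}

\begin{prop}\label{prop:model}
If a proper class of measurable cardinals is consistent with ZFC, then so is the following. There is no inaccessible cardinal, and there is an increasing continuous sequence of cardinals $\sigma_i$, indexed by all ordinals, such that $\sigma_0=\aleph_0$ and for each $i$,
\[\sigma_{i+1}\text{ steps down to }\sigma_i\qquad\text{and}\qquad2^{\sigma_i^+}\ge\sigma_{i+1}^+.\]
\end{prop}

\begin{proof}
We may assume that no inaccessible cardinal is a limit of measurable ones, by cutting the universe at the first such cardinal if necessary. Let $\sigma_0=\aleph_0$, let $\sigma_{i+1}$ be the least measurable cardinal above $\sigma_i$, and take suprema at limits. Then $\sigma_i$ is singular for every limit $i$.

Iterate with full support, forcing at stage $i$ with $\Fn(\sigma_{i+1}^+,\sigma_i)$ as computed in the extension by the earlier stages. Those stages have a dense subset of size less than $\sigma_{i+1}$. So $\sigma_{i+1}$ is still measurable at stage $i$, by the L\'evy--Solovay theorem. Stage $i$ preserves $\sigma_i$, $\sigma_i^+$, $\sigma_{i+1}$ and $\sigma_{i+1}^+$. After it the two displayed statements hold, the first by Theorem \ref{thm:down}.

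The rest of the iteration is closed under descending sequences of length $\sigma_{i+1}$. So it adds no subsets of $\sigma_{i+1}$, and preserves these cardinals and both statements. Since the tails are increasingly closed, the class iteration preserves ZFC; see \cite{Jech} for these standard facts.

In the extension, an uncountable cardinal is either $\sigma_i$ with $i$ a limit, or lies in some interval $(\sigma_i,\sigma_{i+1}]$. In the first case it is singular. In the second it is $\sigma_i^+$, or lies in $(\sigma_i^+,2^{\sigma_i^+}]$. So it is not inaccessible.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{B}]
Work in the model of Proposition \ref{prop:model}. Let $\su(T)=k$ and $\mu\ge|T|$, and choose $i$ with $\sigma_i\le\mu<\sigma_{i+1}$. Then $\sigma_{i+1}^+\le2^{\sigma_i^+}\le\beth_2(\mu)$, and by induction $\sigma_{i+k+3}^+\le\beth_{k+4}(\mu)$. So it is enough to prove $\sigma_{i+k+3}\to(\mu^+)_{T,\mu}$.

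Suppose that $\langle a_\alpha\mid\alpha<\sigma_{i+k+3}\rangle$ is a counterexample. Each formula in finitely many coordinates of $a_{\alpha_0},\ldots,a_{\alpha_n}$ defines a coloring of $\sigma_{i+k+3}$. This is a family of at most $\mu$ colorings with no homogeneous set of size $\mu^+$. Step down $k+2$ times. We get a family of at most $\mu$ colorings of $\sigma_{i+1}\ge\mu^+$, which also has no homogeneous set of size $\mu^+$.

Restrict this family to $\mu^+$, and take $R_0$ from Proposition \ref{prop:recover}. It came from colorings $R_1,\ldots,R_{k+2}$, each of which steps up the one before, and $R_{k+2}$ is defined by a formula $\varphi$. By the proposition, $R_{k+2}$ separates straight from bent tuples in finite towers of height $k+1$. Thus $\varphi$ or $\neg\varphi$, with some initial arguments used as parameters, witnesses $\SU_{k+1}$ (Remark \ref{rem:SU}). This contradicts $\su(T)=k$.
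\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
(1) implies (2) by Main Theorem \ref{B}, and clearly (2) implies (3) and (3) implies (4). If (4) holds and $\su(T)=\infty$, then $\kappa(\omega)$ exists by Main Theorem \ref{A}(2). This is impossible, as there is no inaccessible cardinal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forcing}]
The rank is absolute, so (1) implies (3) by Main Theorem \ref{A}(2). Since $\beth_\omega$ is smaller than any inaccessible cardinal, (3) implies (2). Suppose that $\su(T)=k<\infty$. Force with the first $\omega$ stages of the iteration in Proposition \ref{prop:model}, which use only infinitely many measurable cardinals. The proof of Main Theorem \ref{B}, with $\mu=\aleph_0$, gives $\beth_{k+4}\to(\aleph_1)_{T,\omega}$ in the extension. So (2) fails.
\end{proof}

\section{Finite tuples}\label{sec:finite}

Main Theorem \ref{B} applies in particular to single elements. It also gives indiscernibility over any set of at most $\mu$ parameters, since these can be appended to the tuples. So in that model, the conclusion conjectured in \cite{Shd} for dependent theories holds for every theory of finite rank, dependent or not.

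The gap itself does not hold for single elements.

\begin{example}
Let $T$ be the theory of the disjoint union, over $n\ge2$, of the random $n$-uniform hypergraphs, each on its own unary predicate. The negative relations $\beth_k(\mu)\not\to(\mu^+)^{k+1}_2$ of \cite{EHR} give $\beth_k(\mu)\not\to(\mu^+)_{T,1}$ for every $k$. On the other hand $\beth_\omega(\mu)^+\to(\mu^+)_{T,1}$. To see this, pass to a subsequence of full length that lies in one predicate or in none, and apply the Erd\H{o}s--Rado theorem. Here $\su(T)=\infty$, so for $\omega$-tuples the same theory needs Erd\H{o}s cardinals.
\end{example}

We leave two questions open.

\begin{question}
Does ZFC prove that if $\su(T)<\infty$, then for every $\mu$ there is $\lambda$ with $\lambda\to(\mu)_{T,\omega}$? Does this hold in $L$?
\end{question}

\begin{question}
Is there a transfinite version of the rank that gives a similar classification for $\kappa\to(\delta)_{T,1}$?
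\end{question}

\end{document}
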